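# When can gravitational-wave memory constrain binary black-hole parameters? Bounds at every signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear memory of a black-hole merger can reduce the degeneracy between luminosity distance and inclination. This gain has so far been assessed with Fisher forecasts and individual injections, and is expected to require a truncated inspiral. We bound it analytically. For fixed masses and spins, the information added by the memory is limited by its strength relative to the $(4,4)$ harmonic. The limit holds for every prior, signal-to-noise ratio (SNR) and pattern of data gaps, and it allows for unknown sky position and precession. For a polarization-averaged detector, the largest possible gain is $\ln(1+Q)$ up to an additive constant, where $Q$ is the squared memory SNR divided by the larger of the squared $(4,4)$ SNR and the dominant-mode SNR. In the Fisher regime we obtain an asymptotically sharp bound that is uniform in inclination. We also show that a truncated inspiral is not necessary: for light, equal-mass, nearly face-on binaries the gain is unbounded even when the whole inspiral is observed. Finally, we derive population-independent conditions for a LISA event to benefit from the memory.

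## I. Introduction

The luminosity distance $d_L$ of a compact binary is strongly correlated with its inclination $\iota$ [1, 2], which limits the use of gravitational-wave (GW) sources as standard sirens. Higher harmonics weaken this correlation [3, 4]. So does the nonlinear memory [5–7], which vanishes for face-on binaries and is largest for edge-on ones.

Gasparotto et al. [8] quantified the second effect for LISA with a Fisher analysis of nonspinning binaries. They found that the gain is governed by the ratio $\rho_m/\rho_0$ of the memory and primary SNRs. It was appreciable only for light binaries whose inspiral was cut to a few hours, which led to $\mathcal O(0.1)$ useful events in four years. They left priors, non-Gaussian posteriors and precession open, and expected the need for a truncated inspiral to be generic.

Later studies used Bayesian injections. Xu et al. [9] found that the memory improves a dominant-mode analysis above an SNR of about 90 for ground-based detectors. Rosselló-Sastre et al. [10] found that the improvement mostly disappears once higher harmonics are included. For space-based detectors, Sun et al. [11] and Cogez et al. [12] found that the memory helps mainly when the posterior is multimodal. These results concern particular sources, priors and noise curves. To our knowledge, no general bound on the gain is known.

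In this work we prove such bounds, and show that they are attained up to constants. They identify two control parameters in place of $\rho_m/\rho_0$. The first, $\kappa$, compares the memory with the $(4,4)$ harmonic. The second, $\lambda$, compares the *square* of the memory SNR with the dominant-mode SNR. A large gain requires both to be large, and neither requires a short signal.

Several ingredients are known. Ratios of harmonics constrain the inclination independently of the antenna pattern [3, 4, 13]. Higher harmonics fix the sign of the memory, which the dominant mode leaves undetermined [14]. The memory can be in band when the merger is not [15]. The entropy inequalities that we use are standard [16].

Section II describes the waveform and Sec. III defines the information gain. Section IV contains the results, Sec. V applies them to populations, and Sec. VI concludes. Longer proofs are in the appendices. We set $c=G=1$, and reuse $c$ below for $\cos\iota$.

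## II. GW memory waveform

### A. Harmonic content

Consider a quasicircular, nonprecessing binary with redshifted mass $M_z$ and symmetric mass ratio $\eta$. Write $c=\cos\iota$ and $s=\sin\iota$, and let $\varphi$ be the reference phase. For $\ell=2,4$, the modes $(\ell,\pm\ell)$ contribute

$$
h_+-ih_\times=\frac{s^{\ell-2}}{4d_L}\Big[(1+c)^2\,\bar H_\ell(t)\,e^{-i\ell\varphi}+(1-c)^2H_\ell(t)\,e^{i\ell\varphi}\Big].\tag{1}
$$

The complex templates $H_\ell$ depend on the masses and spins and include the merger and ringdown. Their form plays no role until Sec. IV D. Any finite number of further oscillatory modes may be present.

We take the memory to be sourced by the orbit-averaged flux of the $(2,\pm2)$ modes. If $E(t)$ is the redshifted energy radiated up to time $t$, then [7]

$$
\delta h_+=\frac{s^2\gamma}{d_L}H_m(t),\qquad \delta h_\times=0,\qquad \gamma=1-\frac{s^2}{18},\qquad H_m=\frac34E(t).\tag{2}
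$$

A long-wavelength channel of fixed orientation records $F_+h_++F_\times h_\times$. These terms then contribute $\mathrm{Re}(z_2H_2)+\mathrm{Re}(z_4H_4)+mH_m$, with

$$
z_2=\frac{e^{2i\varphi}}{d_L}\Big[\frac{1+c^2}{2}F_+-icF_\times\Big],\qquad z_4=s^2e^{2i\varphi}z_2,\qquad m=\frac{s^2\gamma F_+}{d_L}.\tag{3}
$$

For a precessing binary we use the usual co-precessing-frame model [17]. Equation (3) holds at each instant, with time-dependent angles, and the memory accumulates at the rate $m(t)\dot H_m(t)$. This model neglects mode asymmetries and precession-frequency corrections to the flux. Rotations mix modes only within each $\ell$. Hence, over all orientations and sky positions, $z_\ell(t)$ lies in a real vector space of dimension at most $2\ell+1$. The memory, which has $\ell=2$ and $4$, lies in one of dimension at most 14.

### B. Predicting the memory from the oscillatory signal

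Let $P(w)=w(18-w)/[9(2-w)]$ for $0\le w\le1$, and $P(w)=17/9$ for $w>1$. Define

$$
\Phi(z_2,z_4)=|z_2|\,P\big(|z_4|/|z_2|\big)\cos\chi,\qquad \chi=2\arg z_2-\arg z_4,\tag{4}
$$

with $\Phi=0$ if either argument vanishes.

**Lemma 1.** *For every distance, orientation and antenna pattern, $m=\Phi(z_2,z_4)$. For arbitrary complex arguments,*

$$
|\Phi(z_2',z_4')-\Phi(z_2,z_4)|\le\tfrac{34}{9}|z_2'-z_2|+\tfrac{11}{3}|z_4'-z_4|.\tag{5}
$$

*Proof.* If $z_2=0$ or $z_4=0$, Eq. (3) gives $m=0$. Otherwise $w=|z_4|/|z_2|=s^2$, and

$$
|z_2|\cos\chi=\mathrm{Re}(z_2e^{-2i\varphi})=\frac{(2-w)F_+}{2d_L}.
$$

Multiplying by $P(w)$ gives $m$.

The function $\Phi$ is continuous and piecewise smooth, and in polar coordinates

$$
|\nabla_{z_4}\Phi|^2=P'^2\cos^2\chi+(P/w)^2\sin^2\chi,\qquad
|\nabla_{z_2}\Phi|^2=(P-wP')^2\cos^2\chi+4P^2\sin^2\chi .
$$

On $[0,1]$, $P'=1/9+32/[9(2-w)^2]$ increases from 1 to $11/3$. For all $w$, the quantities $P$, $P/w$ and $|P-wP'|$ are therefore at most $17/9$. Changing one argument at a time along a segment gives Eq. (5). ∎

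## III. Information gain and parameter estimation

### A. Framework

Each channel consists of finitely many samples with Gaussian noise, independent between channels. The inverse noise covariance defines the inner product. For uninterrupted stationary noise this is the usual $4\,\mathrm{Re}\int \tilde a^*\tilde b\,df/S_n$. A gap deletes samples, so any gap pattern is allowed.

Unless stated otherwise, the masses, spins and coalescence time are fixed, and $\theta$ denotes the distance and all unknown angles. Let $X_m$ be the projection of the data onto the span of the memory signals, and let $X_0$ be the remainder. Using $X_0$ alone amounts to leaving the memory amplitudes free. When the memory is orthogonal to the oscillatory modes, it is equivalent to using a waveform without memory, as in Ref. [8].

We measure the gain by the conditional mutual informations

$$
\mathcal I=I(\theta;X_m\,|\,X_0),\qquad \mathcal I_d=I(d_L;X_m\,|\,X_0)\le\mathcal I .\tag{6}
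$$

Thus $\mathcal I_d$ is the mean reduction in the entropy of the distance posterior. For Gaussian posteriors it is the mean of $\ln(\sigma/\sigma_{\rm wm})$, where $\sigma_{\rm wm}$ and $\sigma$ are the errors with and without memory. It therefore extends the figure of merit of Ref. [8] to arbitrary posteriors. By Pinsker's inequality, the posterior probability of any set changes on average by at most $\sqrt{\mathcal I/2}$.

**Lemma 2.** *Let $X_m=y(\theta)+n$, where $n$ is a standard Gaussian vector in $\mathbb R^N$ independent of $(\theta,X_0)$. If some predictor $p(X_0)$ satisfies $\mathbb E\|y-p\|^2\le K^2$, then*

$$
\mathcal I\le\frac N2\ln\Big(1+\frac{K^2}{N}\Big)\le\frac{K^2}{2}.
$$

*For several channels, these bounds add.*

*Proof.* In terms of differential entropies,

$$
\mathcal I=\mathrm{Ent}(X_m|X_0)-\mathrm{Ent}(n)\le\mathrm{Ent}(X_m-p)-\mathrm{Ent}(n).
$$

The second moment of $X_m-p$ is at most $N+K^2$, and an isotropic Gaussian maximizes the entropy at a given second moment. The last statement follows from subadditivity of the entropy. ∎

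### B. The averaged response

Our sharper results use the setting of Ref. [8], which we call the *averaged response*. The binary does not precess, the sky position is known, and both polarizations are observed with the same noise. The templates $\mathrm{Re}\,H_\ell$ and $\mathrm{Im}\,H_\ell$ have norm $a_\ell$, and $H_m$ has norm $a_m$. They are orthogonal to each other and to the remaining modes. If a mode such as $(3,2)$ overlaps with $H_\ell$, the upper bounds below hold with $a_\ell$ taken as the norm of the orthogonal component. Unlike Ref. [8], we allow the polarization angle $\psi$ to be unknown.

Define

$$
\rho_f=\frac{\sqrt2\,a_2}{d_L},\qquad \epsilon_4=\frac{a_4}{a_2},\qquad \epsilon_m=\frac{a_m}{\sqrt2\,a_2},\qquad \kappa=\frac{\epsilon_m}{\epsilon_4}.\tag{7}
$$

Here $\rho_f$ is the face-on SNR and $\rho_m=\epsilon_m\rho_fs^2\gamma$ is the memory SNR. The number $\kappa$ is the face-on limit of the ratio of the memory and $(4,4)$ SNRs.

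Put $u=\tan^2(\iota/2)$ and $B=\rho_f/(1+u)^2$. By Eqs. (1) and (2), the data measure the complex amplitudes

$$
\begin{aligned}
x_R&=B\,e^{2i(\psi-\varphi)}, & x_L&=Bu^2e^{2i(\psi+\varphi)},\\
x_4&=B\epsilon_4s^2e^{2i(\psi-2\varphi)}, & x_4'&=B\epsilon_4s^2u^2e^{2i(\psi+2\varphi)},\\
x_m&=4B\epsilon_mu\gamma\,e^{2i\psi},
\end{aligned}\tag{8}
$$

with independent unit noise in each real and imaginary part.

## IV. Results for the distance-inclination estimation

### A. Unknown sky position and precession

In each channel, fit all oscillatory amplitudes to $X_0$ by linear least squares, assuming that the fit is unique. Let $\Delta_\ell$ be the rms error of $z_\ell$. Let $\nu$ be the rms norm of the projection of the fit error onto the memory subspace. Neither depends on $\theta$. For orthogonal templates, $\Delta_\ell=\sqrt2/a_\ell$ and $\nu=0$.

**Theorem 1.** *For any network of long-wavelength channels, and any prior on distance, orientation and sky position, a nonprecessing binary satisfies*

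$$
\mathcal I\le\frac12\sum_{\rm channels}\ln(1+K^2),\qquad K=a_m\Big(\tfrac{11}{3}\Delta_4+\tfrac{34}{9}\Delta_2\Big)+\nu .\tag{9}
$$

*A precessing binary satisfies $\mathcal I\le\frac12\sum K^2$, with*

$$
K=\int dt\,|\dot H_m(t)|\,\rho_\Theta(t)\Big[\tfrac{11}{3}\Delta_4(t)+\tfrac{34}{9}\Delta_2(t)\Big]+\nu,\tag{10}
$$

*where $\rho_\Theta(t)$ is the norm of a unit step at time $t$.*

The proof is in Appendix A. The bounds do not contain $d_L$. However loud the memory becomes, its information about the distance and angles remains limited by its strength relative to the oscillatory harmonics. This accounts for the injection results of Ref. [10].

The leading term of $K^2$ in Eq. (9) is optimal within a factor of two. To see this, take one channel containing only the terms in Eq. (3), with $F_\times=0$ and known $z_2$ and $\varphi$. The Fisher informations on $w=s^2$ from the memory and from the $(4,4)$ harmonic have ratio $a_m^2P'(w)^2/a_4^2$. Near edge-on this tends to $(11a_m/3a_4)^2$.

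### B. Dependence on the signal-to-noise ratio

A second obstruction appears at finite SNR. Equation (8) gives $x_m^2=16\epsilon_m^2\gamma^2x_Rx_L$. Up to a sign, the memory is therefore already predicted by the two circular polarizations of the dominant mode.

Consider priors confined to distances at which $\rho_f\le\rho_*$, and define

$$
\lambda=\epsilon_m^2\rho_*,\qquad Q=\min\{\kappa^2,\lambda\}.\tag{11}
$$

Up to a factor $(18/17)^2$, $\lambda$ is the squared edge-on memory SNR divided by the face-on primary SNR.

**Theorem 2.** *Assume the averaged response, $a_4\le a_2$ and $\rho_*\ge13$. Every such prior satisfies*

$$
\mathcal I\le\min\big\{\ln(1+225\kappa^2),\ \ln2+\ln(1+11\lambda)\big\}.\tag{12}
$$

*Conversely, suppose that the waveform contains only the amplitudes (8). Then one such prior has $\mathcal I\ge\ln Q-3$, and another has $\mathcal I_d\ge\frac12\ln Q-3$. In that case*

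$$
\sup_{\rm priors}\mathcal I=\ln(1+Q)+\mathcal O(1),\tag{13}
$$

*where the remainder is bounded by an absolute constant.*

The proof is in Appendix B. The term $\ln2$ accounts for the sign of the memory. In a dominant-mode analysis with uniform priors on $\psi$ and $\varphi$, the sign says nothing about the distance, and $\mathcal I_d\le\ln(1+11\lambda)$.

Since $\lambda$ falls as $1/d_L$, the memory stops helping such an analysis beyond a finite distance. This gives a reason for the SNR threshold seen in Ref. [9]. A ratio of Fisher errors cannot reveal it, because that ratio does not depend on $d_L$.

### C. Dependence on the inclination

In the Fisher regime the constants can be made sharp. Write the Fisher matrix as $\Gamma_0+\Gamma_m$, the sum of its oscillatory and memory parts.

**Theorem 3.** *For the averaged response and $0<\iota<\pi$, the matrix $K_\iota^2\Gamma_0-\Gamma_m$ is positive semidefinite, where*

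$$
K_\iota^2=\min\big\{\kappa^2+64\epsilon_m^2,\ \ 4\epsilon_m^2(u^2+u^{-2})\big\}.\tag{14}
$$

*Hence every function of $(d_L,\iota,\psi,\varphi)$ obeys*

$$
\sigma_{\rm wm}/\sigma\ge(1+K_\iota^2)^{-1/2}.\tag{15}
$$

*If the waveform contains only the amplitudes (8), the distance error satisfies*

$$
\lim_{\iota\to0}\frac{\sigma^2}{\sigma_{\rm wm}^2}=\frac{(1+\kappa^2)(1+4\epsilon_4^2)}{1+4\epsilon_4^2+4\epsilon_m^2}\ \ge\ \frac{1+\kappa^2}{1+4\epsilon_m^2}.\tag{16}
$$

The proof is in Appendix C. Equations (14)–(16) show that the largest variance reduction over all inclinations is $(1+\kappa^2)[1+\mathcal O(\epsilon_m^2)]$. Further modes can only tighten the bound.

Appendix C also treats unknown masses, spins and coalescence time. In that case $K_\iota$ is replaced by $K_\iota+\rho_m\tau$. Here $\tau$ is the fractional error with which the oscillatory data fix the $(4,4)$ and memory templates relative to the $(2,2)$ template.

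The second entry in Eq. (14) can be written as

$$
\Big(\frac{\rho_m}{\rho_0}\Big)^2\frac{(u^2+u^{-2})^2}{4\gamma^2},\tag{17}
$$

where $\rho_0$ is the dominant-mode SNR. This explains the mass-independent relation between $\sigma_{\rm wm}/\sigma$ and $\rho_m/\rho_0$ found numerically in Ref. [8]. Their light binary has $\rho_m=1.9$, $\rho_0=20.5$ and $\iota=40^\circ$. Equations (15) and (17) give $\sigma_{\rm wm}/\sigma\ge0.35$, and their Table I gives $0.20/0.56=0.36$.

### D. Dependence on the binary mass and signal duration

Now let the whole inspiral be observed, with a fixed noise curve on a finite band. Define

$$
J_p=\int\frac{df}{f^pS_n(f)},\qquad \bar f=\frac{J_1}{J_2}.
$$

With leading post-Newtonian (PN) amplitudes for the oscillatory modes, Appendix D gives

$$
\kappa^2\le\frac{243\,(E/M_z)^2}{1280\pi^2\,\eta(1-3\eta)^2\,M_z\bar f},\qquad
\epsilon_m^2\le\frac{27\,(E/M_z)^2}{80\pi^{2/3}\eta}\,(M_z\bar f)^{1/3},\tag{18}
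$$

where $E$ is the total radiated energy. The first inequality becomes an asymptotic equality as $M_z\to0$.

**Corollary 1.** *Take an equal-mass, nonspinning binary with its complete inspiral and higher harmonics, observed with the averaged response. As $M_z\to0$, the ratio $\rho_m/\rho_0$ tends to zero at every inclination, while the Fisher distance errors satisfy*

$$
\lim_{\iota\to0}\frac{\sigma^2}{\sigma_{\rm wm}^2}\ge\Big(1+\frac45\kappa^2\Big)[1+o(1)]\longrightarrow\infty .\tag{19}
$$

The expectation that the memory matters only for truncated inspirals is thus false in general. Near face-on, the dominant mode carries almost no information on the inclination, however long it is observed. The memory then competes with harmonics of 1PN order. Its spectrum falls as $f^{-1}$ and that of the $(4,4)$ harmonic as $f^{-1/2}$, so the memory wins at small $M_zf$. Reference [8] mostly used mass ratio 1.2, for which odd harmonics supply the missing information.

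For an illustration, take $\eta=1/4$ and $E=0.048M_z$ [18], with $\bar f=8$ mHz, near the minimum of the LISA noise curve [19]. Equation (18) becomes

$$
\kappa^2\lesssim\frac{7\times10^4M_\odot}{M_z},\qquad \epsilon_m\lesssim0.012\Big(\frac{M_z}{3\times10^4M_\odot}\Big)^{1/6}.\tag{20}
$$

At $M_z=3\times10^4M_\odot$, the finite rise time of the memory lowers $\kappa^2$ to about $0.8$ (Appendix D). The face-on Fisher error then falls by roughly a fifth. At $\iota=40^\circ$, by contrast, Eq. (14) allows less than 2%. These numbers are leading-order estimates, and Eq. (20) should not be used when the merger dominates the SNR.

## V. Population forecasts

Reference [8] counts an event as useful if $\rho_m>1$ and the memory lowers the Fisher distance error by at least 5%. Put

$$
g=0.95^{-2}-1\simeq0.108,\qquad g'=\sqrt{g-4\epsilon_m^2},
$$

and assume $4\epsilon_m^2<g$. Evaluate $\lambda=\epsilon_m^2\rho_f$ at the distance of the event.

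**Corollary 2.** *For the averaged response, with any masses, aligned spins and gap pattern, an event can be useful only if*

$$
\kappa^2+64\epsilon_m^2\ge g\qquad\text{and}\qquad\lambda>g'/8 .\tag{21}
$$

*For isotropic orientations, the probability that it is useful is at most $4\epsilon_m/g'$.*

*Proof.* By reflection symmetry, take $u\le1$. Theorem 3 requires both entries of Eq. (14) to be at least $g$. The first entry gives the first condition, and the second gives $u\le2\epsilon_m/g'$. Then

$$
1<\rho_m\le4u\epsilon_m\rho_f\le8\lambda/g'.
$$

Finally, $1-|c|=2u/(1+u)\le4\epsilon_m/g'$, and $|c|$ is uniform on $[0,1]$. ∎

Summing $4\epsilon_m/g'$ over the events that satisfy Eq. (21) bounds the expected number of useful events in any population. For small $\epsilon_m$, the conditions are $\kappa\gtrsim0.33$ and $\lambda\gtrsim0.04$.

The count in Ref. [8] considered only mergers shortly after a gap, and discarded the data preceding the gap. Restoring those data increases $a_2$ and $a_4$ while hardly changing $a_m$, which makes all the conditions harder to meet. On the other hand, Corollary 1 shows that events far from any gap cannot be excluded in advance.

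Theorem 1 also applies to a whole catalog, because Lemma 2 allows any joint prior across events. The sum of its bounds limits the information that the memory adds about the Hubble constant, with or without electromagnetic counterparts.

## VI. Conclusion

We have shown that the value of the memory for measuring distance and orientation is set by two numbers, $\kappa$ and $\lambda$. If $\kappa$ is small, the $(4,4)$ harmonic already predicts the memory. If $\lambda$ is small, the dominant mode predicts it up to a sign. If both are large, the gain can be large. These statements hold without a Gaussian approximation to the posterior, and the first extends to unknown sky position and precession.

The results support the conclusion of Ref. [8] that the memory will rarely improve LISA distances, but they replace its criterion. Light, nearby, almost equal-mass binaries seen nearly face-on can benefit with their whole inspiral in the data.

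The finite-SNR constants are conservative, and those theorems fix the intrinsic parameters. We have not treated eccentricity, memory sourced by subdominant modes, or the full time-delay-interferometry response. We have also not recomputed the event count for the catalogs of Ref. [8]. Corollary 2 reduces a bound on that count to three template norms per event.

## Appendix A: Proof of Theorem 1

Work in one channel, and let $\Pi$ project onto the memory subspace. Let $\hat h_0$ and $\hat z_\ell$ be the least-squares estimates obtained from $X_0$. The memory is absent from $X_0$, so their errors are linear in the noise and independent of $\theta$. The noise in $X_m$ is independent of that in $X_0$.

For a nonprecessing binary, predict the memory by $\widehat{\delta h}=\Phi(\hat z_2,\hat z_4)H_m$. Lemma 1 and Minkowski's inequality give

$$
\big(\mathbb E\|\widehat{\delta h}-\delta h\|^2\big)^{1/2}\le a_m\big(\tfrac{11}{3}\Delta_4+\tfrac{34}{9}\Delta_2\big).
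$$

The mean of $X_m$ is $\Pi(h_0+\delta h)$. The predictor $p=\Pi(\hat h_0+\widehat{\delta h})$ therefore has rms error at most $K$. Lemma 2 with $N=1$ gives Eq. (9).

For a precessing binary, let $\Theta_t$ be the unit step at time $t$, and set

$$
\widehat{\delta h}=\int dt\,\dot H_m(t)\,\Phi\big(\hat z_2(t),\hat z_4(t)\big)\,\Theta_t .
$$

By Lemma 1, the true memory is the same expression without hats. Equation (5) and Minkowski's integral inequality bound the rms difference by the integral in Eq. (10). The same form of predictor and the dimension-free bound of Lemma 2 complete the proof. ∎

## Appendix B: Proof of Theorem 2

*First upper bound.* Apply Theorem 1 to the two polarization channels. Each has

$$
K=\tfrac{22}{3}\kappa+\tfrac{68}{9}\epsilon_m\le15\kappa,
$$

since $\epsilon_m\le\kappa$.

*Second upper bound.* Define $G(x_R,x_L)=\gamma^2x_Rx_L$, where $\gamma$ is evaluated at $u^2=|x_L|/|x_R|$. We have $ds^2/d\ln u=cs^2$. The radial and tangential derivatives of $G$ with respect to $x_R$ are thus orthogonal, with moduli $\gamma(\gamma+cs^2/18)|x_L|$ and $\gamma^2|x_L|$. Both are at most $|x_L|$. Likewise, the derivative with respect to $x_L$ is bounded by $|x_R|$.

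Let $\hat G$ be $G$ evaluated on the measured amplitudes $x_R+n_R$ and $x_L+n_L$. Then

$$
|\hat G-G|\le|x_L||n_R|+|x_R||n_L|+|n_R||n_L| .
$$

Using $\mathbb E|n|=\sqrt{\pi/2}$ and $|x_R|+|x_L|\le\rho_*$, we obtain

$$
\mathbb E|\hat G-G|\le\sqrt{\pi/2}\,\rho_*+\pi/2 .
$$

Choose a square root $\hat x_m=4\epsilon_m\hat G^{1/2}$. Let $S=\pm1$ minimize $|x_m-S\hat x_m|$, with ties broken at random. For $\rho_*\ge13$,

$$
\mathbb E|x_m-S\hat x_m|^2\le\mathbb E|x_m^2-\hat x_m^2|=16\epsilon_m^2\,\mathbb E|\hat G-G|\le22\lambda .
$$

The sign $S$ is independent of the noise in $X_m$. Lemma 2 with $N=2$, conditioned on $(X_0,S)$, gives $I(\theta;X_m|X_0,S)\le\ln(1+11\lambda)$. The chain rule adds at most $I(\theta;S|X_0)\le\ln2$.

In a dominant-mode analysis, the shift $(\psi,\varphi)\to(\psi+\pi/2,\varphi+\pi/2)$ preserves $x_R$, $x_L$ and $d_L$, and reverses $x_m$. For a prior invariant under this shift, $I(d_L;S|X_0)=0$. Hence $\mathcal I_d\le\ln(1+11\lambda)$.

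*Lower bounds.* Fix $B=\rho_*/2$ and $\psi=\varphi$, so that $x_R$ is constant. Set

$$
u_0=\min\{B^{-1/2},\ (4B\epsilon_4)^{-1}\}.
$$

Take $ue^{2i\psi}$ uniform either on the segment $[0,u_0]$, which we label $j=1$, or on the disc of radius $u_0$, which we label $j=2$. Since $u_0^2\le2/13$, we have $\rho_f=B(1+u)^2\le\rho_*$, as required.

Lemma 2, applied to $X_0$ with a constant predictor, gives

$$
I(\theta;X_0)\le\tfrac12\big[B^2u_0^4+16B^2\epsilon_4^2u_0^2(1+u_0^4)\big]<1.02 .
$$

The map $ue^{2i\psi}\mapsto x_m$ is injective. It stretches radial lengths by $4B\epsilon_m(\gamma-cs^2/18)$ and tangential lengths by $4B\epsilon_m\gamma$. Both factors are at least $32B\epsilon_m/9$, and

$$
\tfrac{32}{9}B\epsilon_mu_0\ge\tfrac89\sqrt Q .
$$

Adding independent noise cannot decrease entropy, so $I(\theta;X_m)\ge\mathrm{Ent}(x_m)-\frac j2\ln(2\pi e)$. This is at least $\frac12\ln Q-1.54$ for $j=1$, and at least $\ln Q-1.93$ for $j=2$. In both cases,

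$$
\mathcal I\ge I(\theta;X_m)-I(\theta;X_0)\ge\tfrac j2\ln Q-3 .
$$

For $j=1$, the distance is a strictly monotonic function of $u$, so $\mathcal I_d=\mathcal I$. Equation (13) follows from the case $j=2$, Eq. (12) and $\mathcal I\ge0$. ∎

## Appendix C: Proof of Theorem 3

By reflection symmetry, take $u\le1$. For a variation of the extrinsic parameters, write $\delta x_k=x_k(U_k+iV_k)$ with $U_k$ and $V_k$ real. The quadratic form of $\Gamma_m$ is $|\delta x_m|^2$. That of $\Gamma_0$ is at least $|\delta x_R|^2+|\delta x_L|^2+|\delta x_4|^2$.

Put $y=\delta\ln u$ and $\alpha=1-cs^2/(18\gamma)\in(0,1]$. Equation (8) gives

$$
U_L=U_R+2y,\qquad U_4=U_R+cy,\qquad U_m=U_R+\alpha y,
$$

$$
V_m=2V_R-V_4=\tfrac12(V_R+V_L).
$$

*First entry of Eq. (14).* We use the identity

$$
u=\frac{cs^2}{4}+ku^2,\qquad k=\frac{4+3u+u^2}{(1+u)^3}\le\frac4{1+u}.
$$

Multiplying it by $y$ and substituting gives

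$$
|x_m|U_m=\gamma\big[\alpha\kappa\,|x_4|U_4+2\alpha k\epsilon_m|x_L|U_L+4b\epsilon_m|x_R|U_R\big],\tag{C1}
$$

where

$$
b=u-\frac{\alpha u}{2}\Big[1+\frac{1+3u}{(1+u)^3}\Big]\in[0,u].
$$

The squared coefficients in Eq. (C1) sum to at most

$$
\kappa^2+\epsilon_m^2\big[64(1+u)^{-2}+16u^2\big]\le\kappa^2+64\epsilon_m^2 .
$$

The last step holds because the bracket is convex and equals 64 and 32 at the endpoints.

For the phases, use $u=s^2/4+k'u^2$, with $k'=(2+u)/(1+u)^2\le2$. Weighting the two expressions for $V_m$ by these two terms gives

$$
|x_m|V_m=\gamma\big[-\kappa|x_4|V_4+2k'\epsilon_m|x_L|V_L+(2u+\tfrac32s^2)\epsilon_m|x_R|V_R\big].\tag{C2}
$$

Here the squared coefficients sum to at most $\kappa^2+29\epsilon_m^2$. Applying the Cauchy–Schwarz inequality to Eqs. (C1) and (C2), and adding, proves the first entry.

*Second entry.* Use $U_m=(1-\alpha/2)U_R+(\alpha/2)U_L$ and $V_m=(V_R+V_L)/2$. We have

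$$
\gamma\alpha\le1,\qquad \gamma(1-\alpha/2)=\tfrac12-\tfrac1{36}s^2(1-c)\le\tfrac12 .
$$

In both relations, the coefficients of the normalized $R$ and $L$ variations are therefore at most $2\epsilon_mu$ and $2\epsilon_m/u$. The Cauchy–Schwarz inequality proves the second entry. Inverting $\Gamma_0+\Gamma_m\preceq(1+K_\iota^2)\Gamma_0$ gives Eq. (15).

*Face-on limit.* The amplitude and phase sectors decouple. As $u\to0$, the amplitude part of the Fisher form tends to

$$
\rho_f^2\big[U_R^2+16(\epsilon_4^2+\epsilon_m^2)(\delta u)^2\big],
$$

and $\delta\ln d_L\to-U_R-2\delta u$. Thus

$$
\rho_f^2\,\sigma_{\rm wm}^2=1+\frac{1}{4(\epsilon_4^2+\epsilon_m^2)}
$$

for $\ln d_L$. Setting $\epsilon_m=0$ gives $\sigma^2$, and Eq. (16) follows. ∎

*Unknown intrinsic parameters.* Assume that different harmonics, together with their derivatives, are mutually orthogonal. Write $\delta H_\ell=\zeta_\ell H_\ell+H_\ell^\perp$, where $H_\ell^\perp$ is orthogonal to $H_\ell$.

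The term $\zeta_2$ is equivalent to the extrinsic variation $\delta\ln d_L=-\mathrm{Re}\,\zeta_2$, $\delta\varphi=\frac12\mathrm{Im}\,\zeta_2$. After absorbing it, there remain a fractional change of the $(4,4)$ template,

$$
\zeta=\zeta_4-\mathrm{Re}\,\zeta_2-2i\,\mathrm{Im}\,\zeta_2,
$$

and a change $D=\delta H_m-H_m\,\mathrm{Re}\,\zeta_2$ of the memory template.

In Eqs. (C1) and (C2), $U_4$ and $V_4$ enter $U_m$ and $V_m$ with weights of modulus at most $s^2/(4u)\le1$. The norm of the memory variation therefore increases by at most $\rho_m(|\zeta|+\|D\|/a_m)$. Let $\tau$ be the maximum of the bracket on the unit ellipsoid of the full matrix $\Gamma_0$. Then $\Gamma_m\preceq(K_\iota+\rho_m\tau)^2\Gamma_0$.

## Appendix D: Light binaries

Let $x=(M_z\omega)^{2/3}$, where $\omega$ is the orbital frequency in the detector frame. At leading order, the PN polarizations [20] give

$$
|H_2|=4\eta M_zx,\qquad |H_4|=\tfrac43(1-3\eta)\,x\,|H_2| .
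$$

The stationary-phase approximation then yields

$$
a_2^2=\tfrac56\pi^{-4/3}\eta M_z^{5/3}J_{7/3},\qquad a_4^2=\tfrac{40}{27}\eta(1-3\eta)^2M_z^3J_1 .
$$

Since $\dot E\ge0$, its Fourier transform has modulus at most $E$, and tends to $E$ as $M_zf\to0$. Hence

$$
a_m^2\le\frac{9E^2}{16\pi^2}J_2,
$$

with asymptotic equality as $M_z\to0$. Jensen's inequality gives $J_2/J_{7/3}\le\bar f^{1/3}$, and Eq. (18) follows.

*Proof of Corollary 1.* Equation (18) gives $\epsilon_m\to0$ and $\kappa\to\infty$. At $\eta=1/4$ the odd harmonics vanish. The only further oscillatory term through 1PN order modifies the second harmonic. Its dominant circular polarization has amplitude proportional to [20]

$$
(1+c)^2\Big[1-\frac{x}{24}(57-4c-2c^2)+\mathcal O(x^{3/2})\Big].
$$

The logarithmic derivative of this amplitude with respect to $u$, at $u=0$, is $-2-2x/3$.

Let $\langle\cdot\rangle$ denote the average weighted by the squared dominant-mode SNR, with $x=(\pi M_zf)^{2/3}$. The norms above give $\epsilon_4^2=\langle x^2\rangle/9$. Inverting the Fisher matrix in $(\ln d_L,u)$ at $u\to0$ gives

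$$
\rho_f^2\sigma_{\rm wm}^2=1+\frac{(2+2\langle x\rangle/3)^2}{A+16\epsilon_m^2},\qquad
A=16\epsilon_4^2+\tfrac49\mathrm{Var}(x)\le20\epsilon_4^2 ,
$$

with higher PN orders changing $A$ by a relative $o(1)$. The variance without memory follows by dropping $16\epsilon_m^2$. Both $A$ and $\epsilon_m$ tend to zero, so

$$
\frac{\sigma^2}{\sigma_{\rm wm}^2}=\Big(1+\frac{16\epsilon_m^2}{A}\Big)[1+o(1)],
$$

which proves Eq. (19). ∎

The limit is unchanged if $M_z$ and the mass ratio are left free, as in Ref. [8]. At equal masses the mass-ratio derivative contains only odd harmonics. The $M_z$ derivative is dominated by the phase of the second harmonic. Both therefore decouple from the amplitude sector at this order.

*Finite rise time.* At a time $T$ before merger, the Newtonian inspiral has radiated

$$
E(T)=\tfrac18(5\eta^3M_z/T)^{1/4}M_z .
$$

For $\eta=1/4$, the Fourier transform of $\dot E$ at low frequency therefore has modulus

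$$
\big|E-0.081\,M_z(2\pi M_zf)^{1/4}e^{i\pi/8}\big| .
$$

At $M_z=3\times10^4M_\odot$ and $f=8$ mHz this is about $0.57E$. It reduces $\kappa^2$ from $2.4$ to the value $0.8$ quoted in Sec. IV D.
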